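\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{letthm}{Theorem}
\renewcommand*{\theletthm}{\Alph{letthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Not}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Summation methods and rates of equidistribution\\ on Noetherian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By theorems of Favre and Gignac, the Ces\`aro averages along a forward or reverse orbit in a Zariski space converge to a periodic cycle. We determine exactly which other averages have this property. On algebraic varieties we prove an explicit rate of convergence for forward orbits. In characteristic zero we show that, outside finitely many arithmetic progressions, an orbit of an arbitrary endomorphism meets a curve only $O(\log N)$ times in $N$ steps. For reverse orbits in positive characteristic we show that there is no rate at all.
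\end{abstract}

\tableofcontents

\section{Introduction}

This paper sharpens the equidistribution theorems for orbits in Noetherian spaces. Let $X$ be a \emph{Zariski space}, that is, a Noetherian space in which each nonempty irreducible closed set has exactly one generic point, and let $f\colon X\to X$ be continuous. As in \cite{Gig}, weak convergence of measures means convergence against bounded upper semicontinuous functions. For a bounded sequence of measures it can be tested on closed sets \cite[\S\S3--4]{Gig}. We write $\N=\{0,1,2,\ldots\}$.

\begin{Def}\label{orbit}
A sequence $(x_n)_{n\in\N}$ in $X$ is a \emph{forward orbit} if $f(x_n)=x_{n+1}$ for all $n$, and a \emph{reverse orbit} if $f(x_{n+1})=x_n$ for all $n$. Its \emph{limit set} is $\Omega=\bigcap_k\ol{\{x_n:n\geq k\}}$. Its \emph{limit cycle} is the periodic orbit $(y_n)$, running in the same direction, which consists of the generic points of the components of $\Omega$ and satisfies $x_n\in\ol{\{y_n\}}$ for large $n$ (see Lemma~\ref{cycle}). The \emph{exceptional set} of a closed set $E\subseteq X$ is
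\[
S_E:=\{n\in\N : x_n\in E,\ y_n\notin E\}.
\]
\end{Def}

Theorems E and F of Gignac \cite{Gig}, the first of which goes back to Favre \cite{Fav}, say that $N^{-1}\sum_{n<N}(\delta_{x_n}-\delta_{y_n})\to0$ weakly. Equivalently, exceptional sets have density zero. Bell, Ghioca and Tucker \cite{BGT15} improved this to Banach density zero, which allows averaging over arbitrary long intervals. For varieties there are other proofs by Petsche \cite{Pet} and Xie \cite{Xie23}, and Xie \cite[Theorem 5.2]{XieS} made the result uniform in the initial point. It is now called the weak dynamical Mordell--Lang theorem. We ask which averages may be used in it, and how fast they converge.

The first question is answered completely in \S2. Call $S\subseteq\N$ \emph{$L$-separated} if distinct elements of $S$ differ by more than $L$, and \emph{thin} if $S\cap(S+k)$ is finite for every $k\geq1$.

\begin{letthm}\label{thmA}
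For a sequence $(\nu_j)$ of probability measures on $\N$, the following are equivalent.
\begin{enumerate}
\item[1.] Every forward orbit of every continuous self-map of a Zariski space satisfies
\[
\sum_{n\in\N}\nu_j(n)\,(\delta_{x_n}-\delta_{y_n})\to0\quad\mbox{weakly as }j\to\infty.
\]
\item[2.] The same holds for every reverse orbit.
\item[3.] $\nu_j(S)\to0$ for every thin set $S$.
\item[4.] $\lim_{L\to\infty}\limsup_{j\to\infty}\,\sup\{\nu_j(S): S\mbox{ is $L$-separated}\}=0$.
\end{enumerate}
\end{letthm}

Uniform measures on long intervals satisfy (4), so the density theorems of \cite{Gig} and \cite{BGT15} are special cases. Condition (4) also holds for many measures carried by a set of Banach density zero, about which those theorems say nothing (Example~\ref{digits}).

The proof shows that every infinite thin set is an exceptional set. Hence there is no rate of convergence on general Zariski spaces, and from \S3 on we work with varieties over an algebraically closed field $K$. Varieties and subvarieties are irreducible. A rational self-map of $X$ is regarded as a morphism $f\colon U\to X$ on an open set $U$, and $U_k$ denotes the set of $y$ with $y,\ldots,f^{k-1}(y)\in U$. A closed subvariety $W$ is \emph{$k$-invariant} if it meets $U_k$ and $f^k(W\cap U_k)\subseteq W$. We write $\log_d$ for the $d$-fold iterated logarithm.

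\begin{letthm}\label{thmB}
Let $f\colon U\to X$ be a rational self-map of a quasi-projective variety, in any characteristic. Let $d\geq1$, and let $V\subsetneq X$ be closed of dimension at most $d$. There is a constant $C=C(X,f,V,d)$ with the following property. Let $N\geq C$, and let $x_0,\ldots,x_{N-1}\in U(K)$ satisfy $f(x_n)=x_{n+1}$. Then
\begin{equation}\label{rate}
\#\{n<N : x_n\in V\}\leq\frac{CN}{\log_dN},
\end{equation}
unless some $x_n$ lies on a $k$-invariant subvariety of $V$ with $1\leq k\leq\sqrt N$. In particular, \eqref{rate} holds for any $N$ consecutive terms of any Zariski dense forward orbit.
\end{letthm}

The proof develops a B\'ezout recursion which was used in \cite[\S4]{BGT15} to bound the ratio of a progression inside a return set of positive density. In this uniform statement the right side of \eqref{rate} cannot be replaced by $o(N/\log N)$ (Example~\ref{frob}).

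In \S4 and \S5 we prove a far stronger bound for curves in characteristic zero. Call $S\subseteq\N$ \emph{lacunary} if there is $c>0$ such that $n'-n\geq cn$ for all $n<n'$ in $S$, and \emph{exponentially lacunary} if instead $n'-n\geq ce^{cn}$. A subvariety $W$ is \emph{periodic} if $\ol{f^k(W)}=W$ for some $k\geq1$. A point $\zeta$ of period $k$ is \emph{critical} if $df^k$ is not invertible on the Zariski tangent space $T_\zeta X$.

\begin{letthm}\label{thmC}
Let $f\colon X\to X$ be any endomorphism of a quasi-projective variety in characteristic zero. Let $x\in X(K)$, let $V\subseteq X$ be closed, and put $S=\{n\in\N: f^n(x)\in V\}$.
\begin{enumerate}
\item[1.] If $V$ is a curve, then $S$ is a finite union of arithmetic progressions and lacunary sets. In particular, outside the progressions, $S$ has $O(\log N)$ elements in any interval of length $N\geq2$.
\item[2.] Let $V$ have any dimension. Suppose that $x$ is not preperiodic, and that $V$ contains no periodic subvariety of positive dimension and no critical periodic point. Then $S$ is a finite union of exponentially lacunary sets.
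\end{enumerate}
\end{letthm}

Sparsity of this kind was known under hypotheses on $f$ or $V$. Benedetto, Ghioca, Kurlberg and Tucker \cite{BGKT} proved a gap principle for split maps of $(\PP^1)^g$. The method was extended in \cite[Chapter 11]{BGT16}, and by Huang \cite{Hua}, who treats quasi-finite maps of smooth varieties over number fields when $V$ has no periodic subvariety of positive dimension and only finitely many periodic points. These extensions exclude orbits that converge $p$-adically to a periodic point of $V$. The analysis of such orbits is the new part of our proof. As far as we know, nothing beyond Banach density zero was available for arbitrary endomorphisms and curves. Finiteness theorems for curves under special classes of maps are in \cite{XY,YZ}, and polylogarithmic bounds on semiabelian varieties in characteristic $p$ are in \cite{GOSS}.

Finally, \S6 shows that reverse orbits behave differently: Gignac's Theorem F admits no rate, even for one finite \'etale polynomial map.

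\begin{letthm}\label{thmD}
Let $K=\ol{\F}_p$, define $f\colon\A^3\to\A^3$ by $f(a,b,c)=(a^p-a,\,b^p-b,\,c^p-c)$, and let $V=\{ac=b^2\}$. For every function $\varepsilon(N)\to0$ there is a Zariski dense reverse orbit $(x_n)$ of the origin such that
\[
\#\{n<N: x_n\in V\}\geq\varepsilon(N)N\quad\mbox{for infinitely many }N.
\]
\end{letthm}

The dimension of $V$ is the least possible (Remark~\ref{revcurve}). Over $\mathbb{C}$, Yang \cite{Yan} recently found reverse orbits with infinite but extremely sparse exceptional sets, and asked whether they are always that sparse for finite maps. Theorem~\ref{thmD} rules this out in characteristic $p$, but does not settle the complex case.

The dynamical Mordell--Lang conjecture predicts that exceptional sets of forward orbits are finite in characteristic zero. We do not prove this, even for curves. Nor do we know whether the iterated logarithm in Theorem~\ref{thmB} can be replaced by a single one.

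\section{Weighted averages along orbits}

Let $f$ be a continuous self-map of a Zariski space $X$, and let $(x_n)$ be a forward or reverse orbit with limit set $\Omega$. The existence statement in the next lemma is essentially contained in \cite[\S7]{Gig}.

\begin{lem}\label{cycle}
The orbit has a unique limit cycle. If $E$ is closed and $f^k(E)\subseteq E$ for some $k\geq1$, then $S_E$ is finite.
\end{lem}

\begin{proof}
As $X$ is Noetherian, $\Omega=\ol{\{x_n:n\geq m\}}$ for all large $m$. Hence $\ol{f(\Omega)}=\Omega$, and $f$ permutes the finite set $G$ of generic points of components of $\Omega$. Consider the finitely many orbits $(y_n)$ in $G$ with the same direction as $(x_n)$. For each large $n$, one of them has $x_n\in\ol{\{y_n\}}$. This relation passes to all larger indices in the forward case, and to all smaller indices in the reverse case. So one of these orbits satisfies it for all large $n$. That orbit exhausts $G$, because $\Omega\subseteq\bigcup_n\ol{\{y_n\}}$.

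Now let $f^k(E)\subseteq E$. Passing to a multiple of $k$, we assume $y_{n+k}=y_n$ for all $n$. Suppose that some class $a$ modulo $k$ contains infinitely many elements of $S_E$. Then $y_a\notin E$, while $x_n\in E':=E\cap\ol{\{y_a\}}$ for all large $n\equiv a$. Thus the closed set $\bigcup_{0\leq i<k}f^{-i}(E')$ contains $x_n$ for all large $n$, so it contains $y_a$. Say $f^i(y_a)\in E'$. The only point of $G$ in $\ol{\{y_a\}}$ is $y_a$, so $y_a=f^i(y_a)\in E$, a contradiction.

If $(y_n')$ is another limit cycle, applying this to $E=\ol{\{y_a'\}}$ gives $y_a\in\ol{\{y'_a\}}$, hence $y_a=y_a'$.
\end{proof}

\begin{prop}\label{realize}
Let $S\subseteq\N$ be infinite and thin. There is a homeomorphism of a Zariski space with a forward orbit and a reverse orbit which both have $S$ as an exceptional set.
\end{prop}

\begin{proof}
Put $T=S\cup(-S)\subseteq\Z$. Distinct translates of $T$ have finite intersection. Therefore the sets $(T+A)\cup B$, with $A,B\subseteq\Z$ finite, are stable under finite unions and intersections. Such a set meets $T+a$ in an infinite set only if $a\in A$. In a descending chain of these sets, the sets $A$ therefore decrease and stabilize, after which only finitely many points can be removed. Together with $\Z$, they are thus the closed sets of a Noetherian topology. In it $\Z$ is irreducible and $n\mapsto n+1$ is a homeomorphism. Every half-line is dense, since it meets each $T+a$ in an infinite set.

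Let $X$ be the completion of this space \cite[\S5]{Gig}. Its points are the nonempty irreducible closed subsets of $\Z$, and its closed sets are $V_E=\{Y\in X:Y\subseteq E\}$ for $E\subseteq\Z$ closed. It is a Zariski space, and the translation extends to a homeomorphism of it. The forward orbit $x_n=\{n\}$ and the reverse orbit $x_n=\{-n\}$ both have the generic point of $X$ as limit cycle. For both, the exceptional set of $V_T$ is $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Every thin set lies in an infinite thin set. So by Proposition~\ref{realize}, each of (1) and (2) implies (3).

Let $\eta(L)$ be the $\limsup$ in (4); it is nonincreasing in $L$. Assume (3), and suppose that $\eta(L)>2\epsilon>0$ for all $L$. Finite sets are thin, so their mass tends to zero. We can therefore choose inductively $j_1<j_2<\cdots$ and finite $L$-separated sets $T_L$ with $\nu_{j_L}(T_L)>\epsilon$ and $\min T_L>L+\max T_{L-1}$. Their union is thin, contradicting (3). Thus (3) implies (4).

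Assume (4), and fix a forward or reverse orbit. Call $S$ \emph{null} if $\nu_j(S)\to0$. Singletons are $L$-separated for every $L$, so finite sets are null. For a closed set $E$ and large $n$, the number $(\delta_{x_n}-\delta_{y_n})(E)$ is $1$ if $n\in S_E$ and $0$ otherwise. So we must show that every $S_E$ is null. We use Noetherian induction, as in \cite[Proposition 3.1]{BGT15}.

Suppose $E$ is a minimal closed set with $S_E$ not null. By Lemma~\ref{cycle}, each $E_k=E\cap f^{-k}(E)$ with $k\geq1$ is a proper subset of $E$, so $S_{E_k}$ is null. If $n$ and $n+k$ both lie in $S_E$, then $n\in S_{E_k}$ in the forward case, and $n+k\in S_{E_k}$ in the reverse case. Hence $S_E\smallsetminus\bigcup_{k=1}^LS_{E_k}$ is $L$-separated. This gives $\limsup_j\nu_j(S_E)\leq\eta(L)$ for every $L$, so $S_E$ is null after all. Thus (4) implies (1) and (2).
\end{proof}

\begin{ex}\label{digits}
The integers whose ternary digits are all $0$ or $1$ form a set of Banach density zero. Let $\nu_j$ be uniform on those below $3^j$. For $j\geq m$ they split into blocks of $2^m$ elements and diameter less than $3^m$, so a $3^m$-separated set has mass at most $2^{-m}$. Thus the conclusions of Theorem~\ref{thmA} hold along these times. They fail along the squares, which form a thin set.
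\end{ex}

\section{A rate of convergence on varieties}

In this section $f\colon U\to X$ and $V\neq\varnothing$ are as in Theorem~\ref{thmB}.

\begin{Not}
Fix a locally closed embedding $X\subseteq\PP^m$. For $Z\subseteq X$ closed, $\deg Z$ is the sum of the degrees of the closures of its components. On each member of a finite open cover of $U$, the map $f$ is given by a tuple $\Phi_\alpha$ of forms of some degree between $1$ and a constant $\delta$. Since $X$ is irreducible, $\Phi_\alpha$ represents $f$ at every point of $U$ where it is not the zero vector.
\end{Not}

\begin{lem}\label{cut}
Let $W\subseteq X$ be a closed subvariety which is not $k$-invariant. Then the set $\{y\in W\cap U_k: f^k(y)\in W\}$ lies in a proper closed subset of $W$ of degree at most $\delta^k(\deg W)^2$.
\end{lem}

\begin{proof}
We may assume that $W$ meets $U_k$. Choose $w\in W\cap U_k$ with $f^k(w)\notin W$. A projective variety is cut out set-theoretically by forms of degree at most its own. So some form $G$ of degree at most $\deg W$ vanishes on $W$ but not at $f^k(w)$. Choose $\Phi_{\alpha_i}$ nonzero at $f^{i-1}(w)$, and put $H=G\circ\Phi_{\alpha_k}\circ\cdots\circ\Phi_{\alpha_1}$. Then $H(w)\neq0$ and $\deg H\leq\delta^k\deg W$. At any $y\in U_k$ the composed tuple is zero or represents $f^k(y)$, so $H(y)=0$ whenever $f^k(y)\in W$. Now apply B\'ezout's theorem to $W\cap\{H=0\}$.
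\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $c=3+\log\delta$ and $M=\lfloor\log_dN/(2c\deg V)\rfloor$, with $N$ so large that $M\geq1$. Define $L_d\leq\cdots\leq L_0$ by
\[
L_d=M\deg V,\qquad L_{j-1}=L_j^3\,\delta^{L_j}.
\]
Then $L_{j-1}\leq e^{cL_j}$, and so $2cL_{j-1}\leq e^{2cL_j}$. As $2cL_d\leq\log_dN$, we get $2cL_1\leq\log N$ and $L_0\leq\sqrt N$.

Assume that no $x_n$ lies on a $k$-invariant subvariety of $V$ with $k\leq\sqrt N$. Starting from $Z_d=V$, we construct closed sets $Z_j\subseteq V$ with $\dim Z_j\leq j$ and $\deg Z_j\leq L_j/M$. Given $Z_j$, let $Z_{j-1}$ be the union of the sets provided by Lemma~\ref{cut}, over all $1\leq k\leq L_j$ and all components $W$ of $Z_j$ that contain some $x_n$. The dimension bound is clear; in particular $Z_{-1}=\varnothing$. For $j\geq1$,
\[
\deg Z_{j-1}\leq L_j\,\delta^{L_j}(L_j/M)^2\leq L_{j-1}/M.
\]
For each component $W$ of $Z_j$, the set of $n$ with $x_n\in W\smallsetminus Z_{j-1}$ is $L_j$-separated. There are at most $L_j/M$ components, so
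\[
\#\{n<N: x_n\in Z_j\smallsetminus Z_{j-1}\}\leq\frac{L_j}{M}\left(\frac{N}{L_j}+1\right)\leq\frac{2N}{M}.
\]
Summing over $0\leq j\leq d$ gives \eqref{rate}.

Finally, suppose a forward orbit meets a $k$-invariant subvariety $W\subseteq V$. All but finitely many of its terms then lie in $\bigcup_{0\leq i<k}\ol{f^i(W\cap U_k)}$, which has dimension less than $\dim X$. Such an orbit is not dense.
\end{proof}

\begin{rem}
For an endomorphism, the case of dense orbits gives a rate for every forward orbit in $X(K)$. Let the limit cycle have period $r$. By Lemma~\ref{cycle}, for large $a$ the sequence $(x_{a+rn})_n$ is a dense orbit of $f^r$ in $\ol{\{y_a\}}$. Applying the theorem to $V\cap\ol{\{y_a\}}$ whenever $y_a\notin V$, we obtain $N^{-1}\sum_{n<N}(\delta_{x_n}-\delta_{y_n})(V)=O(1/\log_dN)$.
\end{rem}

\begin{ex}\label{frob}
On $\A^4$ over $\ol{\F}_p$, let $f(a,u,b,w)=(a,\,au,\,b^p,\,b^pw^p)$ and $V=\{a=b,\ u=w\}$. Then
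\[
f^n(a,u,a,u)=\bigl(a,\ a^nu,\ a^{p^n},\ (a^nu)^{p^n}\bigr).
\]
Let $\alpha$ generate $\F_{p^s}^\times$, and take $N=p^s-1$ and $x_0=(\alpha,1,\alpha,1)$. Each set $V\cap f^{-k}(V)\cap\{a\neq0\}$ is finite. So a $k$-invariant subvariety of $V$ through some $x_n$ is a point, which forces $\alpha^k=1$ and $k\geq N$. On the other hand $x_n\in V$ whenever $s$ divides $n$. The left side of \eqref{rate} is thus at least $N\log p/\log(N+1)$.
\end{ex}

\section{Orbits in a $p$-adic polydisc}

This section contains the local tools for Theorem~\ref{thmC}. The prime $p$ is always odd.

\begin{Not}
We write $v$ for the $p$-adic valuation and $|\cdot|=p^{-v(\cdot)}$. Vectors carry the maximum norm. A \emph{Tate series} is a power series over a finite extension of $\Q_p$ whose coefficients tend to zero, and $\Z_p\langle u\rangle$ is the ring of Tate series over $\Z_p$ in $u=(u_1,\ldots,u_m)$. The \emph{size} of a nonzero polynomial $P$ over $\Z$ is $s(P)=1+\deg P+\log\ell(P)$, where $\ell(P)$ is the sum of the archimedean absolute values of its coefficients.
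\end{Not}

We need the embedding theorem of Lech and Cassels \cite{Cas} together with a Liouville inequality. In the language of \cite{Lang}, we arrange that the image has finite transcendence type.

\begin{lem}\label{embed}
Let $R$ be a domain of characteristic zero, finitely generated over $\Z$. There are an odd prime $p$ and an embedding $R\subseteq\Z_p$ with the following property. If $\theta_1,\ldots,\theta_l\in\Q_p$ are algebraic over the fraction field of $R$, then there is $C$ such that
\[
-Cs(P)^C\leq v(P(\theta))\leq Cs(P)^C
\]
for all $P\in\Z[T_1,\ldots,T_l]$ with $P(\theta)\neq0$.
\end{lem}

\begin{proof}
The lower bound holds for any embedding. We first show that for Haar almost every $\tau\in\Z_p^h$ there is $C$ with
\begin{equation}\label{generic}
v(P(\tau))\leq Cs(P)^{h+3}\quad\mbox{for all nonzero }P\in\Z[T_1,\ldots,T_h].
\end{equation}
Let $P\neq0$ be a polynomial over $\Z_p$ of degree at most $D$, and let $w$ be the least valuation of its coefficients. In one variable, factor $P=\gamma\prod(a_iT-b_i)$ over $\ol{\Q}_p$, with $v(\gamma)=w$ and $\min(v(a_i),v(b_i))=0$. If $v(P(t))>w+Dj$, then some $a_it-b_i$ has valuation greater than $j$, which confines $t\in\Z_p$ to one class modulo $p^j$. Such $t$ have measure at most $Dp^{-j}$. In $h$ variables, specialize one variable at a time, applying this to a coefficient polynomial with least $w$. It follows that $\{v(P)>w+hDj\}$ has measure at most $hDp^{-j}$. There are at most $(3e^s)^{s^h}$ integer polynomials of size at most $s$, and they have $w,D\leq s$. Taking $j=s^{h+2}$, we obtain \eqref{generic} from the Borel--Cantelli lemma. Note that \eqref{generic} implies algebraic independence of the $\tau_i$.

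Write the fraction field of $R$ as $\Q(T)(\alpha)$, where $T=(T_1,\ldots,T_h)$ is a transcendence basis and $\alpha$ has monic minimal polynomial $\Psi\in\Z[T][Z]$. Then $R\subseteq\Z[T,\alpha,1/q]$ for some nonzero multiple $q\in\Z[T]$ of the discriminant of $\Psi$. Choose $a\in\Z^h$ with $q(a)\neq0$, and an odd prime $p\nmid q(a)$ modulo which $\Psi(a,Z)$ has a root. Choose $\tau\equiv a\pmod p$ satisfying \eqref{generic}. By Hensel's lemma, $T\mapsto\tau$ extends to an embedding of $R$ in $\Z_p$.

Now fix a basis of $\Q(\tau,\theta)$ over $\Q(\tau)$. Let $b\in\Z[\tau]$ be a common denominator for the matrices of multiplication by the $\theta_i$. Then $\beta=b^{\deg P}P(\theta)$ acts by a matrix over $\Z[\tau]$, whose determinant $\Delta$ is a nonzero polynomial in $\tau$ of size $O(s(P))$. By the Cayley--Hamilton theorem, $\beta$ lies in $\Z_p$ and divides $\Delta$ there. So $v(P(\theta))\leq v(\beta)\leq v(\Delta)$, and \eqref{generic} applies.
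\end{proof}

The next two lemmas are known, and we include their short proofs. The first is the gap argument of \cite{BGKT}. The second is the approximate interpolation theorem of \cite[\S11.11]{BGT16}; see also \cite[\S4]{Hua}.

\begin{lem}\label{gap}
Let $\phi$ be a nonzero Tate series in one variable, and let $C>0$ and $0<\rho<1$. Then $\{n\in\N:|\phi(n)|\leq C\rho^n\}$ is a finite union of exponentially lacunary sets.
\end{lem}

\begin{proof}
By Weierstrass preparation, $|\phi(n)|=c\prod_{i=1}^d|n-\alpha_i|$ with $c>0$. If $d=0$, the set is finite. Otherwise each of its elements satisfies $|n-\alpha_i|\leq C'\rho^{n/d}$ for some $i$. If $n<n'$ do so for the same $i$, then $1/(n'-n)\leq|n'-n|\leq C'\rho^{n/d}$.
\end{proof}

\begin{lem}\label{interp}
Let $F\in\Z_p\langle u\rangle^m$ satisfy $F\circ F\equiv F\pmod p$, and let $(x_n)$ be a forward orbit in $\Z_p^m$. There is a map $z\colon\Z_p\to\Z_p^m$, given by Tate series, with $|x_n-z(n)|\leq p^{-n}$ and $F(z(n))=z(n+1)$ for all $n\in\N$.
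\end{lem}

\begin{proof}
The operator $Tg=g\circ F$ on $\Z_p\langle u\rangle$ satisfies $T^2\equiv T\pmod p$. Hence $T^{p^j}$ converges to an idempotent $\Pi\equiv T\pmod p$ commuting with $T$. Both $T(1-\Pi)$ and $(T-1)\Pi$ are divisible by $p$, so
\[
T^n\equiv T^n\Pi=\sum_{j\geq0}\binom nj(T-1)^j\Pi\pmod{p^n}.
\]
Apply the sum to the coordinate functions and evaluate at $x_0$ to define $z(n)$. This is a tuple of Tate series in $n$, because $p^j/j!\to0$. We have $|F(z(n'))-z(n'+1)|\leq p^{-n'}$ for all $n'\in\N$. Taking $n'=n+p^j$ and letting $j\to\infty$ gives the last assertion.
\end{proof}

This lemma says little about return times when $z$ is constant, that is, when the orbit converges to a fixed point. We now study that case.

\begin{Def}
Let $F\in\Z_p\langle u\rangle^m$ fix $0$, and put $\Lambda=dF(0)$. We call $F$ \emph{prepared} if $\Q_p^m=\operatorname{im}\Lambda\oplus\ker\Lambda$, and if every $\eta$ of absolute value $1$ in the group generated by the nonzero eigenvalues of $\Lambda$ satisfies $|\eta-1|\leq1/p$.
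\end{Def}

Some iterate of $F$ is always prepared. Indeed, let $L/\Q_p$ be a finite extension containing the eigenvalues, and take $F^k$ with $k\geq m$ divisible by $\#(\mathcal{O}_L/p)^\times$.

\begin{prop}\label{attract}
Let $F$ be prepared, and let $(x_n)$ be a forward orbit with $0<|x_n|\leq p^{-n}$ for all $n$.
\begin{enumerate}
\item[1.] For any $g\in\Q_p[u]$, either $|g(x_n)|^{1/n}\to0$, or $\{n:g(x_n)=0\}$ is a finite union of exponentially lacunary sets.
\item[2.] If $|x_n|^{1/n}\to0$, then $|x_{n+1}|=O(|x_n|^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $a_n=g(x_n)$, and suppose $\rho_0=\limsup|a_n|^{1/n}>0$. Choose $M$ with $p^{-M}<\rho_0$. Let $T$ denote composition with $F$, and let $\chi$ be its characteristic polynomial on $\Q_p[[u]]/(u)^M$. The roots of $\chi$ are products of eigenvalues of $\Lambda$, so they lie in $L$. Choose $\rho\in(p^{-M},\rho_0)$ different from their absolute values. The Tate series $\chi(T)g$ vanishes to order at least $M$ at $0$, so its value at $x_n$ is $O(p^{-Mn})$. Thus, if $\sigma$ is the shift on sequences, $\chi(\sigma)a$ belongs to the space $B$ of $L$-valued sequences which are $O(\rho^n)$.

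For $|\lambda|\neq\rho$, the operator $\sigma-\lambda$ maps $B$ onto $B$. Indeed, a preimage of $(c_n)$ is $\sum_{i<n}\lambda^{n-1-i}c_i$ if $|\lambda|<\rho$, and $-\sum_{i\geq n}\lambda^{n-1-i}c_i$ if $|\lambda|>\rho$. Hence $\chi(\sigma)(a-b)=0$ for some $b\in B$. Solving this linear recurrence gives
\[
a_n=\sum_\lambda P_\lambda(n)\lambda^n+O(\rho^n),
\]
where $\lambda$ runs over the distinct nonzero roots of $\chi$ and the $P_\lambda$ are polynomials. Since $\rho_0>\rho$, some $\lambda$ with $P_\lambda\neq0$ has $|\lambda|>\rho$. Take such a root $\lambda_0$ of largest absolute value. For some $\rho_1<1$,
\[
\lambda_0^{-n}a_n=\phi(n)+O(\rho_1^n),\qquad\phi(n):=\sum_{|\lambda|=|\lambda_0|}P_\lambda(n)(\lambda/\lambda_0)^n.
\]
As $F$ is prepared, each $(\lambda/\lambda_0)^n$ in this sum is a Tate series in $n$, by the binomial expansion. Moreover $\phi\neq0$, since the sequences $n^j\lambda^n$ are linearly independent. Lemma~\ref{gap} now applies.

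(2) Write $u=u'+u''$ with $u'\in\operatorname{im}\Lambda$ and $u''\in\ker\Lambda$, and use the equivalent norm $\|u\|=\max(|u'|,|u''|)$. There are $c,C>0$ with $|\Lambda u'|\geq c|u'|$ and $\|F(u)-\Lambda u'\|\leq C\|u\|^2$ on $\Z_p^m$. Fix $n_0$ such that $C\|x_n\|<c$ for all $n\geq n_0$. If $|x_n'|\geq|x_n''|$ for some $n\geq n_0$, then
\[
|x'_{n+1}|=|\Lambda x_n'|\geq c\|x_n\|>C\|x_n\|^2\geq|x''_{n+1}|.
\]
By induction $\|x_{n+j}\|\geq c^j\|x_n\|$ for all $j$, contrary to the hypothesis. Therefore $\|x_{n+1}\|=|x''_{n+1}|\leq C\|x_n\|^2$ for all $n\geq n_0$.
\end{proof}

\section{Return times in characteristic zero}

Let $X$, $f$, $x$, $V$ and $S$ be as in Theorem~\ref{thmC}. Until the final proof we assume that $x$ is not preperiodic and that $V$ contains no periodic subvariety of positive dimension. We use the latter assumption in the following form: for each $k\geq1$ there is $J$ such that
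\begin{equation}\label{collapse}
f^{kJ}\Bigl(\,\bigcap_{j=0}^Jf^{-kj}(V)\Bigr)\mbox{ is finite}.
\end{equation}
To see this, note that $Y=\bigcap_{j\geq0}f^{-kj}(V)$ is a finite intersection. The sets $\ol{f^{kj}(Y)}$ decrease and stabilize, and the components of the stable set are periodic, hence are points. Statement \eqref{collapse} does not depend on the algebraically closed field over which it is read. It implies that the periodic points of $V$ are algebraic over any field of definition of $X$, $f$ and $V$.

For any $k\geq1$ and $a_0\geq0$, it suffices to treat the pairs $(f^k,f^a(x))$ with $a_0\leq a<a_0+k$ in place of $(f,x)$. Indeed, finite sets are exponentially lacunary, and both kinds of lacunarity are preserved by $n\mapsto a+kn$. We call this step \emph{passing to an iterate}.

We first put the orbit in a polydisc. Choose a finitely generated ring $R\subseteq K$, an $R$-scheme $\mathcal{X}$ of finite type, an endomorphism of $\mathcal{X}$ and a section, which give $X$, $f$ and $x$ by base change. We may assume that $V$ is defined over the fraction field $K_0$ of $R$. Embed $R$ in $\Z_p$ by Lemma~\ref{embed}. As $\mathcal{X}(\Z/p^2)$ is finite, after passing to an iterate we have $f(x)\equiv x\pmod{p^2}$.

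Take an affine neighborhood in $\mathcal{X}$ of the reduction of $x$, embedded as a closed subscheme of $\A^m_R$. Near that reduction $f$ is given by $(P_1/Q,\ldots,P_m/Q)$, with $P_i$ and $Q$ polynomials over $R$ and $Q(x)\in\Z_p^\times$. Substitute $x+pu$ for the coordinates. This formula then becomes a map $F\in\Z_p\langle u\rangle^m$ which is linear modulo $p$. Some power of any matrix over $\F_p$ is idempotent, so after passing to an iterate $F\circ F\equiv F\pmod p$. The coordinates of $F$ are rational functions over $K_0$, with a common denominator that does not vanish on $\Z_p^m$. We write $x_n\in\Z_p^m$ for the point $f^n(x)$, and $g_1,\ldots,g_r\in K_0[u]$ for generators of the ideal of $V$ in $\A^m$.

\begin{prop}\label{dichotomy}
After passing to an iterate, one of the following holds.
\begin{enumerate}
\item[1.] $S$ is a finite union of exponentially lacunary sets.
\item[2.] There are a critical fixed point $\zeta\in V\cap\Z_p^m$ and $c>0$ such that $v(x_n-\zeta)\geq c2^n$ for all large $n$.
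\end{enumerate}
\end{prop}

\begin{proof}
Take $z$ from Lemma~\ref{interp}. For $n\in S$ we have $g_i(z(n))=O(p^{-n})$. If some $g_i\circ z$ is nonzero, Lemma~\ref{gap} gives (1). Otherwise $(z(n))$ is an orbit of $f$ inside $V$, so it takes finitely many values by \eqref{collapse}. A nonzero Tate series has finitely many zeros in $\Z_p$, so $z$ is constant. Its value is a fixed point $\zeta\in V$, and $0<|x_n-\zeta|\leq p^{-n}$.

Translate $\zeta$ to the origin, and pass to an iterate so that $F$ is prepared. By Proposition~\ref{attract}(1), either (1) holds or $|g_i(x_n)|^{1/n}\to0$ for all $i$. Assume the latter, and take $J$ from \eqref{collapse} with $k=1$. The map $f^J$ sends each component of $\bigcap_{j\leq J}f^{-j}(V)$ through $0$ to the point $0$. By the Nullstellensatz, a power of each coordinate of $F^J$ lies in the ideal generated by the $g_i\circ F^j$, $0\leq j\leq J$, in the local ring of $\A^m$ at $0$. So there are $C$ and $b\geq1$ such that
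\[
|x_{n+J}|^b\leq C\max_{i,\ 0\leq j\leq J}|g_i(x_{n+j})|
\]
for large $n$. Hence $|x_n|^{1/n}\to0$, and Proposition~\ref{attract}(2) gives $|x_{n+1}|=O(|x_n|^2)$. Since $x_n\to0$, the estimate in (2) follows.

We also get $|\Lambda x_n|=O(|x_n|^2)$. The $x_n$ lie on $X$, so any limit point of the unit vectors $p^{-v(x_n)}x_n$ is a nonzero element of $T_0X\cap\ker\Lambda$. Thus $\zeta$ is critical.
\end{proof}

In case (2) the orbit approaches $\zeta$ so fast that, on a curve, two nearby returns would violate the Liouville inequality. Comparisons between superattracting convergence and heights also appear, for special maps, in \cite{YZ}.

\begin{prop}\label{liouville}
Suppose that $V$ is an irreducible curve with $f^k(V)\not\subseteq V$ for all $k\geq1$, and that case (2) of Proposition~\ref{dichotomy} holds. Then $S$ is lacunary.
\end{prop}

\begin{proof}
We may assume that $S$ is infinite, so that $V\cap\Z_p^m$ is Zariski dense in $V$. The field $K_1=K_0(\zeta)\subseteq\Q_p$ is algebraic over $K_0$. We work over $K_1$, in coordinates with $\zeta=0$. Let $A$ be the coordinate ring of the affine curve $V\cap\A^m$. By Noether normalization there is a linear form $t$ with integer coefficients such that $A$ is finite, hence free, over $K_1[t]$. Fix a basis, and let $M_i$ be the matrix over $K_1[t]$ of multiplication by $u_i$.

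Write $F$ in homogeneous coordinates as a tuple $\Phi=(\Phi_0,\ldots,\Phi_m)$ of forms over $K_1$, with $\Phi_0(1,u)$ nowhere zero on $\Z_p^m$. Let $\tilde g_i$ be the homogenization of $g_i$, and let $\Phi^k$ be the $k$-fold composite. On $\Z_p^m$ the polynomial $\tilde g_i(\Phi^k(1,u))$ has the same zeros as $g_i\circ F^k$. Since $f^k(V)\not\subseteq V$, one of these polynomials, say $G_k$, is nonzero in the domain $A$. Its norm
\[
N_k:=\det G_k(M_1,\ldots,M_m)\in K_1[t]
\]
is then nonzero, and is a multiple of $G_k$ in $A$. Consequently
\begin{equation}\label{root}
n\in S\mbox{ and }n+k\in S\quad\Longrightarrow\quad N_k(t(x_n))=0.
\end{equation}

Let $\theta$ list the coefficients of $\Phi$, of the $g_i$, and of the entries of the $M_i$, and treat them for the moment as indeterminates. Substituting polynomials of size at most $s$ into $\Phi$ gives polynomials of size $O(s)$. So $G_k$ is an integer polynomial in $(\theta,u)$ of size at most $C_1^k$. Substituting the $M_i$ and taking a determinant multiplies the size by a bounded factor. By Lemma~\ref{embed}, the valuations of the nonzero coefficients of $N_k$ therefore lie in $[-C_2^k,C_2^k]$, with $C_2>1$ independent of $k$. At a nonzero root of $N_k$, two distinct nonzero terms have equal valuation. Hence every nonzero root has valuation at most $2C_2^k$.

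The $x_n$ are distinct and $t$ has finitely many zeros on $V$, so $t(x_n)\neq0$ for large $n\in S$. If also $n+k\in S$, then \eqref{root} gives
\[
c2^n\leq v(x_n)\leq v(t(x_n))\leq2C_2^k.
\]
Thus $k\geq c'n$ for some $c'>0$ and all large $n\in S$. Decreasing $c'$ takes care of the remaining $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Under the hypotheses of (2), the second case of Proposition~\ref{dichotomy} cannot occur. This proves (2).

For (1) we may take $V$ irreducible. If $x$ is preperiodic, then $S$ is eventually periodic. If $f^k(V)\subseteq V$ for some $k\geq1$, then $S+k\subseteq S$, so $S$ is a finite union of progressions. Otherwise Propositions~\ref{dichotomy} and~\ref{liouville} show that $S$ is a finite union of lacunary sets. Finally, let $n_1<\cdots<n_s$ be elements of a lacunary set in an interval of length $N$. Then $n_{i+1}\geq(1+c)n_i$ and $cn_{s-1}\leq N$, so $s=O(\log N)$.
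\end{proof}

\section{Reverse orbits in positive characteristic}

Let $f$ and $V$ be as in Theorem~\ref{thmD}. A forward orbit that enters an invariant set stays there, whereas a reverse orbit may leave it. We will make a reverse orbit follow one periodic line of $V$ after another, each for as long as we please.

Write $f=\varphi-1$, where $\varphi$ is the coordinatewise Frobenius map. If $k$ is a power of $p$, then $f^k=\varphi^k-1$ has kernel $\F_{p^k}^3$. So every iterated preimage of the origin lies in $\F_{p^k}^3$ for some such $k$.

\begin{lem}\label{line}
Let $P$ be an iterated preimage of the origin. Then some iterated preimage of $P$ lies on a line $\ell\subseteq V$ with $f^{k'}(\ell)=\ell$ for some $k'\geq1$.
\end{lem}

\begin{proof}
Let $P\in\F_{p^k}^3$ with $k$ a power of $p$, and put $k'=p^2k$. In $\F_p[\varphi]$ we have
\[
(\varphi-1)^{k'-k}=\frac{\varphi^{k'}-1}{\varphi^k-1}=1+\varphi^k+\cdots+\varphi^{k'-k}.
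\]
So on $\F_{p^{k'}}^3$ the map $f^{k'-k}$ is the coordinatewise trace to $\F_{p^k}$. Let $\lambda$ generate $\F_{p^{k'}}$ over $\F_{p^k}$. It has degree $p^2>2$, so $1,\lambda,\lambda^2$ are linearly independent over $\F_{p^k}$. The trace form is nondegenerate, so there is $w\in\F_{p^{k'}}$ with $f^{k'-k}(w,w\lambda,w\lambda^2)=P$. The line $\ell=K\cdot(1,\lambda,\lambda^2)$ lies in $V$. The map $f^{k'}$ preserves it and acts on its parameter by $w\mapsto w^{p^{k'}}-w$, which is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Enumerate the nonzero polynomials on $\A^3$ over the countable field $K$ as $h_1,h_2,\ldots$. Starting from $x_0=0$, we extend the reverse orbit in stages. Stage $i$ has three steps.

First, each fiber of $f^k$ is a product of three sets of $p^k$ elements. If $p^k>\deg h_i$, then $h_i$ does not vanish identically on such a fiber. So we can extend the orbit to a point where $h_i\neq0$.

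Second, by Lemma~\ref{line} we extend it to a point $x_n$ on a line $\ell\subseteq V$ with $f^{k'}(\ell)=\ell$.

Third, for any $M$ we can extend it so that $x_{n+jk'}\in\ell$ for $0\leq j\leq M$. With $N=n+Mk'+1$, at least $M+1$ of the points $x_0,\ldots,x_{N-1}$ lie in $V$. As $M\to\infty$ we have $(M+1)/N\to1/k'$, while $\varepsilon(N)\to0$. We choose $M\geq1$ with $M+1\geq\varepsilon(N)N$.

The first steps make the orbit Zariski dense, and the third steps give infinitely many $N$ as required.
\end{proof}

\begin{rem}\label{revcurve}
No such example exists with $V$ a curve. Let $(x_n)$ be a Zariski dense reverse orbit of an endomorphism of a quasi-projective variety $X$, and let $V\subsetneq X$ be an irreducible curve. A $k$-invariant subvariety of $V$ is a periodic point or $V$ itself. Only finitely many $x_n$ are periodic, as otherwise the orbit would lie in one cycle. If $V$ is $k$-invariant, then $x_n\in V$ for only finitely many $n$, by Lemma~\ref{cycle}. After discarding finitely many terms, Theorem~\ref{thmB} therefore applies to every segment of the orbit, read backwards. It gives $\#\{n<N:x_n\in V\}=O(N/\log N)$.
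\end{rem}

\begin{thebibliography}{BGKT10}

\bibitem[BGKT10]{BGKT} R.~L. Benedetto, D.~Ghioca, P.~Kurlberg and T.~J. Tucker. A gap principle for dynamics. \emph{Compositio Math.}, 146:1056--1072, 2010.

\bibitem[BGT15]{BGT15} J.~P. Bell, D.~Ghioca and T.~J. Tucker. The dynamical Mordell--Lang problem for Noetherian spaces. \emph{Funct. Approx. Comment. Math.}, 53:313--328, 2015. Numbering as in arXiv:1401.6659.

\bibitem[BGT16]{BGT16} J.~P. Bell, D.~Ghioca and T.~J. Tucker. \emph{The Dynamical Mordell--Lang Conjecture}. Math. Surveys Monogr. 210. Amer. Math. Soc., 2016.

\bibitem[Cas76]{Cas} J.~W.~S. Cassels. An embedding theorem for fields. \emph{Bull. Austral. Math. Soc.}, 14:193--198, 1976.

\bibitem[Fav00]{Fav} C.~Favre. \emph{Dynamique des applications rationnelles}. PhD thesis, Universit\'e Paris-Sud, 2000.

\bibitem[Gig14]{Gig} W.~Gignac. Measures and dynamics on Noetherian spaces. \emph{J. Geom. Anal.}, 24, 2014. arXiv:1202.0793.

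\bibitem[GOSS20]{GOSS} D.~Ghioca, A.~Ostafe, S.~Saleh and I.~E. Shparlinski. A sparsity result for the dynamical Mordell--Lang conjecture in positive characteristic. arXiv:2012.13711.

\bibitem[Hua18]{Hua} K.~Huang. A gap principle for subvarieties with finitely many periodic points. arXiv:1808.02849.

\bibitem[Lan66]{Lang} S.~Lang. \emph{Introduction to Transcendental Numbers}. Addison-Wesley, 1966.

\bibitem[Pet14]{Pet} C.~Petsche. On the distribution of orbits in affine varieties. arXiv:1401.3425.

\bibitem[Xie21]{Xie23} J.~Xie. Remarks on algebraic dynamics in positive characteristic. arXiv:2107.03559.

\bibitem[Xie23]{XieS} J.~Xie. Around the dynamical Mordell--Lang conjecture. arXiv:2307.05885.

\bibitem[XY25]{XY} J.~Xie and S.~Yang. Height arguments toward the dynamical Mordell--Lang problem in arbitrary characteristic. arXiv:2504.01563.

\bibitem[Yan26]{Yan} S.~Yang. Very sparse return sets in arithmetic dynamics. arXiv:2609.32181.

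\bibitem[YZ26]{YZ} S.~Yang and A.~Zheng. Local height arguments toward the dynamical Mordell--Lang conjecture. arXiv:2605.11676.

\end{thebibliography}

\end{document}
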